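\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand\ran{\operatorname{ran}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\Area{\operatorname{\blacklozenge}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\irB}{\mathcal{B}}
\newcommand{\irS}{\mathcal{S}}

\begin{document}

\title[Maps preserving the area of parallelograms]{A short proof of Geh\'er's theorem on maps preserving the area of parallelograms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geh\'er proved that a transformation of a real Hilbert space which preserves the area of the parallelogram spanned by any two vectors is linear up to signs, provided that the space is finite dimensional or the transformation is bijective. His argument rests on algebraic topology and on Wigner's theorem. We give a proof of about one page which uses only elementary linear algebra. It applies to maps between arbitrary real inner product spaces, so it also shows that bijectivity is unnecessary, which answers a question of Geh\'er. We then give a short derivation of his solution of the two-dimensional Moln\'ar--Timmermann problem.
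\end{abstract}

\subjclass[2020]{Primary: 46C05, 51M25. Secondary: 47B49, 39B52.}
\keywords{Area of parallelogram, preserver problems, Wigner's theorem, norm of the commutator.}

\maketitle

\section{Introduction}

A map which preserves a single geometric quantity is often forced to be linear or affine, even though no regularity is assumed. For instance, J.~Lester \cite{Le} showed that for $d\geq 3$ only the Euclidean motions of $\R^d$ carry the vertices of every triangle of area $1$ to the vertices of another such triangle. This note deals with a problem of the same kind in which one vertex is kept at the origin.

In a real inner product space with norm $|\cdot|$, the parallelogram spanned by $x$ and $y$ has area
\[
\Area(x,y)=\sqrt{|x|^2|y|^2-\langle x,y\rangle^2}.
\]
T.~M.~Rassias and P.~Wagner \cite{RW} asked which maps $\phi$ of a real Hilbert space $E$ into itself preserve $\Area$. Gy.~P.~Geh\'er \cite[Theorem 1]{Ge} proved that $\phi$ agrees, up to a sign at each point, with a linear operator of determinant $\pm1$ if $\dim E=2$, with an orthogonal operator if $2<\dim E<\infty$, and with a surjective linear isometry if $\dim E=\infty$ and $\phi$ is bijective. All three statements are contained in the following theorem.

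\begin{theorem}\label{T:area}
Let $E$ and $F$ be real inner product spaces with $\dim E\geq2$, and let $\phi\colon E\to F$ be any map such that
\begin{equation}\label{E:pres}
\Area(\phi(x),\phi(y))=\Area(x,y)\qquad(x,y\in E).
\end{equation}
Then there are a linear operator $A\colon E\to F$ and a function $\epsilon\colon E\to\{-1,1\}$ with
\begin{equation}\label{E:form}
\phi(x)=\epsilon(x)Ax\qquad(x\in E).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] if $\dim E=2$ and $F=E$, then $|\det A|=1$;
\item[(ii)] if $3\leq\dim E\leq\infty$, then $A$ is an isometry;
\item[(iii)] if $\phi$ is surjective, then so is $A$.
\end{itemize}
\end{theorem}

The proof in \cite{Ge}, which is the only earlier one we know, is topological. It shows that $\phi$ induces a homeomorphism of the projective space, using invariance of domain in finite dimensions and bijectivity in infinite dimensions. The plane is then settled by a separate continuity argument. In higher dimensions the relation $|x|=|y|$ is detected by non-contractible loops, and the proof ends with the real version of Wigner's theorem \cite{Ra}. Later Geh\'er \cite{Ge2} treated $n$-dimensional volumes for $n\geq3$, without bijectivity, by combining his planar result with the fundamental theorem of projective geometry. For areas that method lacks its starting point, because \eqref{E:pres} does not visibly force planes to be mapped into planes. Accordingly, the non-bijective case is posed as an open problem at the end of both \cite{Ge} and \cite{Ge2}.

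Our proof uses no topology, and it needs neither Wigner's theorem nor projective geometry. One argument gives \eqref{E:form} in every dimension. The point is that $\Area(x,y)^2$ is bilinear in the rank-one operators $x\otimes x$ and $y\otimes y$, which do not see the unknown signs. From this we deduce that $x\otimes x\mapsto\phi(x)\otimes\phi(x)$ extends to a linear map, and we read off $A$ from that map by polarization.

Linear extensions of this type are a known tool for Wigner's theorem. We borrow the idea from L.~Moln\'ar \cite{Mo}, who constructs the extension for surjections preserving $|\langle x,y\rangle|$ and then applies results on Jordan homomorphisms; see also \cite{PP}. To show that our extension is well defined we adapt the usual proof that maps preserving an inner product are linear (see e.g.\ \cite[Theorem 1]{MP}). The passage from \eqref{E:form} to (ii) is the standard singular value argument, which also appears in \cite{Ge,Ge2}.

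The result of \cite{Ge} has an application to the space $\irB_s(\mathcal H)$ of bounded self-adjoint operators on a complex separable Hilbert space $\mathcal H$. For $\dim\mathcal H\geq3$, Moln\'ar and W.~Timmermann \cite{MT} described the bijections of $\irB_s(\mathcal H)$ that preserve the operator norm of the commutator $[X,Y]=XY-YX$. Geh\'er settled the remaining two-dimensional case, for every norm $|||\cdot|||$ which is unitarily invariant, that is, unchanged under left and right multiplication by unitaries.

\begin{theorem}[Geh\'er \cite{Ge}]\label{T:comm}
Let $|||\cdot|||$ be a unitarily invariant norm on $\C^{2\times2}$, and let $\Phi\colon\irB_s(\C^2)\to\irB_s(\C^2)$ be any map such that
\[
|||[\Phi(X),\Phi(Y)]|||=|||[X,Y]|||\qquad(X,Y\in\irB_s(\C^2)).
\]
Then there is a unitary $U$ such that for every $X$ the matrix $\Phi(X)$ differs from $UXU^*$ or from $-UXU^*$ by a real multiple of $I$.
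\end{theorem}

We reduce this to Theorem \ref{T:area} as in \cite{Ge}, but finish with the covering $SU(2)\to SO(3)$ in place of the linear preserver theorem of \cite{GN}. The commutator results of \cite{Ge} in higher dimensions rely on the structure theory of commutativity preserving maps, and we do not reprove them.

Section 2 contains the proofs. In Section 3 we comment on the method and on the questions of \cite{Ge,Ge2}.

\section{Proofs}

For vectors $u,v$ in a real inner product space $E$, let $uv$ denote their symmetric product, that is, the operator
\[
uv\colon E\to E,\qquad z\mapsto\tfrac12\big(\langle z,u\rangle v+\langle z,v\rangle u\big).
\]
This product is bilinear and commutative, and $u^2:=uu$ is the operator $u\otimes u$, whose range is $\R u$. Let $\irS(E)$ be the linear span of all squares. It contains all products, since $2uv=(u+v)^2-u^2-v^2$. Any finitely many elements of $\irS(E)$ can be regarded as symmetric matrices on one finite dimensional subspace, so $\langle S,T\rangle:=\tr(ST)$ is an inner product on $\irS(E)$. We write $\|\cdot\|$ for its norm. Direct computation gives
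\[
\tr(u^2)=|u|^2,\qquad \langle u^2,v^2\rangle=\langle u,v\rangle^2,\qquad 2\|uv\|^2=|u|^2|v|^2+\langle u,v\rangle^2 .
\]
By the last formula there are no zero divisors: $uv=0$ implies $u=0$ or $v=0$. By the first two,
\begin{equation}\label{E:lin}
\Area(u,v)^2=|v|^2\tr(u^2)-\langle u^2,v^2\rangle ,
\end{equation}
which for fixed $v$ is a linear function of $u^2$.

\begin{proof}[Proof of Theorem \ref{T:area}]
First we show that there is a linear map $L\colon\irS(E)\to\irS(F)$ with
\begin{equation}\label{E:L}
L(x^2)=\phi(x)^2\qquad(x\in E).
\end{equation}
Since the squares span $\irS(E)$, it suffices to take a finite relation $\sum_jc_jx_j^2=0$ and to prove that $T:=\sum_jc_j\phi(x_j)^2$ is zero. Put $\tau=\tr T$. For every $w=\phi(z)\in\ran\phi$, equations \eqref{E:lin} and \eqref{E:pres} give
\[
\tau|w|^2-\langle T,w^2\rangle=\sum_jc_j\Area(\phi(x_j),w)^2=\sum_jc_j\Area(x_j,z)^2=0 .
\]
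Using this with $w=\phi(x_j)$ we find
\[
\|T\|^2=\sum_jc_j\langle T,\phi(x_j)^2\rangle=\tau\sum_jc_j|\phi(x_j)|^2=\tau^2 .
\]
Hence for every non-zero $w\in\ran\phi$ we have
\[
\Big\|T-\frac{\tau}{|w|^2}\,w^2\Big\|^2=\tau^2-2\tau^2+\tau^2=0,
\]
and so $\ran T\subseteq\R w$. By \eqref{E:pres} and $\dim E\geq2$, the set $\ran\phi$ contains two linearly independent vectors. Therefore $T=0$.

Next we claim that
\begin{equation}\label{E:prod}
L(xy)=\pm\phi(x)\phi(y)\qquad(x,y\in E,\ y\neq0),
\end{equation}
where the sign may depend on $x$ and $y$. Write $u=\phi(x)$ and $v=\phi(y)$. If $x=\lambda y$, then \eqref{E:L} gives $(u-\lambda v)(u+\lambda v)=u^2-\lambda^2v^2=0$. Thus $u=\pm\lambda v$ and $L(xy)=\lambda v^2=\pm uv$. Now let $x$ and $y$ be linearly independent, and write $s=\phi(x+y)$ and $t=\phi(x-y)$. Applying $L$ to the identity $(x+y)^2+(x-y)^2=2x^2+2y^2$ we get $s^2+t^2=2u^2+2v^2$, whence
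\[
\langle s,w\rangle^2+\langle t,w\rangle^2=2\langle u,w\rangle^2+2\langle v,w\rangle^2\qquad(w\in F).
\]
Taking for $w$ the component of $s$ orthogonal to $u$ and $v$, we see that this component is zero. So $s=\alpha u+\beta v$ with some $\alpha,\beta\in\R$, and
\[
|\alpha|\Area(u,v)=\Area(s,v)=\Area(x+y,y)=\Area(x,y)=\Area(u,v)\neq0 .
\]
Thus $|\alpha|=1$, and in the same way $|\beta|=1$. It follows that $2L(xy)=s^2-u^2-v^2=\pm2uv$, which proves \eqref{E:prod}.

Now fix $e\neq0$ with $\phi(e)\neq0$. The linear map $M\colon F\to\irS(F)$, $Mw=w\,\phi(e)$, is injective because there are no zero divisors. By \eqref{E:prod} we have $L(xe)=\pm M\phi(x)\in\ran M$. Consequently
\[
Ax:=M^{-1}L(xe)\qquad(x\in E)
\]
defines a linear operator with $Ax=\pm\phi(x)$ for every $x$. This is \eqref{E:form}.

Finally, $A$ preserves areas because $\phi$ does, which gives (i). Statement (iii) follows from $\phi(x)=A(\epsilon(x)x)$. For (ii), let $K$ be a three-dimensional subspace of $E$. Choose an orthonormal basis $e_1,e_2,e_3$ of $K$ which diagonalizes the quadratic form $x\mapsto|Ax|^2$ on $K$. The vectors $Ae_j$ are then pairwise orthogonal, so $|Ae_i|\,|Ae_j|=\Area(e_i,e_j)=1$ for $i\neq j$. These three equations force $|Ae_1|=|Ae_2|=|Ae_3|=1$. Hence $A$ is isometric on $K$, and every vector of $E$ lies in some such $K$.
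\end{proof}

We turn to the application.

\begin{proof}[Proof of Theorem \ref{T:comm}]
Every $X\in\irB_s(\C^2)$ can be written uniquely as $X=\lambda I+\sigma(a)$, where $\lambda\in\R$, $a\in\R^3$ and
\[
\sigma(a)=\begin{pmatrix}a_3&a_1-ia_2\\ a_1+ia_2&-a_3\end{pmatrix}.
\]
Put $\pi(X)=a$. The Pauli relation $\sigma(a)\sigma(b)=\langle a,b\rangle I+i\sigma(a\times b)$ shows that $\sigma(c)$ is $|c|$ times a unitary matrix and that $[\sigma(a),\sigma(b)]=2i\sigma(a\times b)$. Since $|a\times b|=\Area(a,b)$, we obtain
\[
|||[X,Y]|||=2\,|||I|||\cdot\Area(\pi(X),\pi(Y)).
\]
So $\phi:=\pi\circ\Phi\circ\sigma$ preserves areas in $\R^3$. By Theorem \ref{T:area} there is an orthogonal operator $R$ with $\phi(b)=\pm Rb$ for all $b$. Replacing $R$ by $-R$ if necessary, we may assume $\det R=1$. As the standard homomorphism $SU(2)\to SO(3)$ is onto, there is a unitary $U$ with $\sigma(Rb)=U\sigma(b)U^*$ for all $b$.

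Given any $X$, put $a=\pi(X)$ and $a'=R^{-1}\pi(\Phi(X))$. Then
\[
\Area(a',b)=\Area\big(\pi(\Phi(X)),\phi(b)\big)=\Area(a,b)\qquad(b\in\R^3).
\]
The choice $b=a$ shows that $a$ and $a'$ lie on a common line through $0$, and a unit vector $b$ orthogonal to this line gives $|a'|=|a|$. Hence $a'=\pm a$, so the traceless part of $\Phi(X)$ is $\pm\sigma(Ra)=\pm U\sigma(a)U^*$, as required.
\end{proof}

\section{Remarks and open problems}

The construction of $L$ has a geometric explanation. The bilinear form $\tr S\tr T-\tr(ST)$ on $\irS(F)$ is of Lorentzian type, the squares lie on its light cone, and its value at $(u^2,v^2)$ is $\Area(u,v)^2$. Our computation is an instance of the familiar fact that a subspace of a Lorentz space which contains two independent null vectors is non-degenerate. The linear relations among vectors spanning such a subspace are determined by their Gram matrix.

The real Wigner theorem \cite{Ra} in dimension at least two is a consequence of Theorem \ref{T:area}. Indeed, a map which preserves $|\langle x,y\rangle|$ preserves both norms and areas, so it has the form \eqref{E:form} with an isometry $A$.

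In \cite{Ge2} Geh\'er asked whether \eqref{E:form} holds for every map between $2$-normed spaces that preserves the $2$-norm, and he singled out the case of $\Area$. Theorem \ref{T:area} settles that case. In general the answer is negative, so the use of the inner product of $F$ in our proof is essential. To see this, equip $\R^3$ with the $2$-norm $\|u\times v\|_\infty$, let $h(x_1,x_2)$ be the median of the numbers $0,x_1,x_2$, and define
\[
\phi\colon\R^2\to\R^3,\qquad\phi(x)=(x_1,x_2,h(x)).
\]
The function $h$ is symmetric and $1$-Lipschitz in each variable, and $h(\lambda x)=\lambda h(x)$ for all $\lambda\in\R$. Hence for $x_1y_1\neq0$ we have
\[
|h(x)y_1-x_1h(y)|=|x_1y_1|\cdot\big|h(1,x_2/x_1)-h(1,y_2/y_1)\big|\leq|x_1y_2-x_2y_1| .
\]
By continuity the resulting inequality holds for all $x,y$, and by symmetry $|x_2h(y)-h(x)y_2|$ has the same bound. Therefore
\[
\|\phi(x)\times\phi(y)\|_\infty=|x_1y_2-x_2y_1|=\Area(x,y).
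\]
However, $\phi(1,0)$, $\phi(0,1)$ and $\phi(1,1)$ are linearly independent, so $\phi$ is not of the form \eqref{E:form}.

It is also asked in \cite{Ge} what happens if only the relation $\Area(x,y)=1$ is preserved, in one direction or in both. Our construction of $L$ uses all values of the area, and it does not answer that question.

\end{document}
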